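# Lower semicontinuity of distributional supersolutions to the porous medium equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m>0$ and suppose that $\partial_tu-\Delta(|u|^{m-1}u)\ge0$ in distributions, with $u$ and $|u|^m$ merely locally integrable. We prove that if $u$ is locally bounded below, then it has a lower semicontinuous representative, this representative obeys the comparison principle, and all truncations of $u$ are weak supersolutions. This removes the Sobolev hypothesis from the theorems of Avelin–Lukkari and Liao, and answers a question of Lehtelä and Lukkari. The lower bound cannot be omitted for any $m\ne1$: we construct compactly supported distributional solutions that are unbounded above and below near every point of a prescribed bounded open set.

## 1. Introduction

Let $D\subset\mathbb R^n\times\mathbb R$ be open, $n\ge1$. Let $\phi:\mathbb R\to\mathbb R$ be strictly increasing and locally absolutely continuous. We study
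$$\partial_tu-\Delta\phi(u)=0. \tag{1}$$
The porous medium equation (PME) is the case $\phi(s)=|s|^{m-1}s$, $m>0$.

A function $u$ is a *very weak supersolution* if $u,\phi(u)\in L^1_{\rm loc}(D)$ and
$$\iint \big(u\,\zeta_t+\phi(u)\Delta\zeta\big)\le0\qquad\text{for all }0\le\zeta\in C_c^\infty(D).$$
It is a *weak supersolution* if in addition $\phi(u),\nabla\phi(u)\in L^2_{\rm loc}(D)$. Subsolutions and solutions are defined analogously. For $X=(x,t)$ put
$$Q_r^-(X)=B_r(x)\times(t-r^2,t),\qquad u_*(X)=\lim_{r\to0}\ \operatorname*{ess\,inf}_{|X'-X|<r}u(X').$$
The function $u_*$ is always lower semicontinuous. The question is whether $u_*=u$ almost everywhere.

A function $u:D\to[0,\infty]$ is *supercaloric* if it is lower semicontinuous, is finite on a dense set, and obeys the comparison principle with respect to continuous weak solutions on cylinders compactly contained in $D$. These are the "semicontinuous supersolutions" of [AL].

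### Previous results

* Avelin and Lukkari [AL], adapting an idea of Kuusi [Ku], proved that $u=u_*$ at Lebesgue points for nonnegative *weak* supersolutions of the PME with $m>1$.
* Liao [Li] extended this to all $m>0$ and to signed *weak* supersolutions that are locally bounded below. He also recovered $u_*$ at every point from earlier times. His results cover doubly nonlinear equations with measurable coefficients, which we do not consider.
* Locally bounded supercaloric functions are weak supersolutions. This is due to Kinnunen and Lindqvist [KL] for $m>1$, and to Moring and Scheven [MS] for $0<m<1$, $n\ge2$.
* Dahlberg and Kenig [DK] proved that nonnegative very weak *solutions* are continuous when $m>1$.
* Lehtelä and Lukkari [LL] proved, for $m>1$, that weak supersolutions, very weak supersolutions and supercaloric functions coincide among *continuous* nonnegative functions. They left open whether this holds for locally bounded lower semicontinuous functions.

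Thus these results on supersolutions assume either a square integrable gradient or some continuity from the outset. Neither is a natural requirement on a distributional supersolution. For example, the Barenblatt solution extended by zero to negative times is a very weak supersolution, but it is neither continuous nor a weak supersolution.

### New results

**Theorem A.** *Let $u$ be a very weak supersolution of (1) in $D$ that is locally essentially bounded below.*

**(a)** *We have $u=u_*$ almost everywhere. More precisely, at every $X\in D$,*
$$u_*(X)=\sup\Big\{k\in\mathbb R:\ \liminf_{r\to0}\frac{|\{u<k\}\cap Q_r^-(X)|}{|Q_r^-|}=0\Big\}. \tag{2}$$
*In particular, $u_*(X)=u(X)$ whenever $|Q_r^-|^{-1}\iint_{Q_r^-(X)}|u-u(X)|\to0$.*

**(b)** *For every $k\in\mathbb R$, the function $\min\{u,k\}$ is a weak supersolution.*

**(c)** *Let $U\subset\mathbb R^n$ be open, with $U\times(t_1,t_2)\Subset D$. Let $h\in C(\overline U\times[t_1,t_2])$ be a very weak subsolution in $U\times(t_1,t_2)$. If $h\le u_*$ on $(\overline U\times\{t_1\})\cup(\partial U\times[t_1,t_2))$, then $h\le u_*$ in $U\times(t_1,t_2)$.*

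For nonnegative $u$, the only integrability assumed is that needed to write down the inequality.

**Corollary B.** *Consider the PME in $\Omega\times(0,T)$, with $m>1$, or with $0<m<1$ and $n\ge2$. For $u\ge0$ with $u,u^m\in L^1_{\rm loc}$, the following are equivalent:*

1. *$u$ is a very weak supersolution;*
2. *$\min\{u,k\}$ is a weak supersolution for every $k>0$;*
3. *$u$ agrees almost everywhere with a supercaloric function.*

*If $u$ is locally bounded, these conditions are also equivalent to $u$ being a weak supersolution.*

This answers the question of [LL], without assuming even lower semicontinuity. The words "almost everywhere" are needed in condition 3, since conditions 1 and 2 are unaffected by changing $u$ at one point.

A local lower bound is necessary for $u$ to have a lower semicontinuous representative with values in $(-\infty,\infty]$. For the heat equation such a bound is automatic. For every other exponent it is not, even for solutions. Define
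$$p_m=\sup_{\lambda>0}\Big(\frac1{1+\lambda}+\frac{m\lambda^m}{1+\lambda^m}\Big).$$
Then $p_m>\max\{1,m\}$ whenever $m\ne1$. Indeed, the expression in brackets equals
$$m+\frac1{1+\lambda}-\frac m{1+\lambda^m}=1+\frac{m\lambda^m}{1+\lambda^m}-\frac\lambda{1+\lambda},$$
and one takes $\lambda$ large if $m>1$, or small if $m<1$.

**Theorem C.** *Let $m>0$, $m\neq1$, and $\max\{1,m\}<p<p_m$. Let $D\subset\mathbb R^{n+1}$ be bounded, open and nonempty. There is a very weak solution $u\in L^p(\mathbb R^{n+1})$ of the PME in $\mathbb R^{n+1}$ that vanishes outside $D$ and satisfies*
$$\operatorname*{ess\,inf}_Vu=-\infty,\qquad\operatorname*{ess\,sup}_Vu=+\infty$$
*for every nonempty open $V\subset D$. In particular, $u_*\equiv-\infty$ in $D$.*

Consequently the Dahlberg–Kenig theorem fails for signed solutions. So does uniqueness of signed very weak solutions of the Cauchy problem with zero data.

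The main step towards Theorem A is a Kato inequality at the $L^1$ level, proved in Section 2. Section 3 derives gradient estimates from it, and Section 4 completes the proof. Theorem C is proved in Section 5, independently of the rest. Throughout, $s_\pm=\max\{\pm s,0\}$.

## 2. A Kato inequality for integrable functions

**Proposition 1.** *Let $w,z\in L^1_{\rm loc}(D)$ be locally essentially bounded above, with $\operatorname{sgn}w=\operatorname{sgn}z$ a.e., where $\operatorname{sgn}0=0$. If $\partial_tw\le\Delta z$ in distributions, then $\partial_tw_+\le\Delta z_+$ in distributions.*

The proof is a variant of the classical duality method; see [V, Chapter 6]. In its usual form, used in [LL], that method requires $w,z\in L^2$ and boundary values. We avoid the first requirement by adapting the dual coefficient to the *mollified* pair. We avoid the second by trapping the dual solution between $0$ and a given test function.

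**Lemma 2.** *Let $0\le\zeta\in C_c^\infty(\mathbb R^{n+1})$ and $K=\operatorname{supp}\zeta$. Let $W,Z\in C^\infty(\mathbb R^{n+1})$ satisfy $W_t\le\Delta Z$ on $K$. Let $a>0$ be locally Lipschitz on $\mathbb R^{n+1}$, and put $g=\zeta_t+a\Delta\zeta$. Then*
$$-\iint W_+\,g\le\Big(\iint_K\frac{(Z-aW)^2}a\Big)^{1/2}\Big(\iint_K\frac{g^2}a\Big)^{1/2}. \tag{3}$$

*Proof.* Write $L=\partial_t+a\Delta$. Choose a cylinder $Q=B\times(t_1,t_2)\supset K$, where $B$ is a ball. For $\eta>0$ set
$$c_\eta=\frac{g_+}{\zeta+\eta},\qquad\chi_\eta=\min\{1,W_+/\eta\}.$$
Let $\psi_\eta$ solve the backward problem
$$(L-c_\eta)\psi_\eta=-\chi_\eta g_-\ \text{ in }Q,\qquad\psi_\eta=0\ \text{ on }(\partial B\times[t_1,t_2])\cup(B\times\{t_2\}).$$
After reversing time, this is a linear uniformly parabolic problem with Lipschitz coefficients. Its right side is Lipschitz and compactly supported in $Q$. Schauder theory [LSU, Chapter IV, Theorem 5.2] gives a solution in $C^{2,1}(\overline Q)$.

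Since $(L-c_\eta)(\zeta+\eta)=g-g_+=-g_-$, we have
$$(L-c_\eta)\psi_\eta\le0,\qquad(L-c_\eta)(\zeta+\eta-\psi_\eta)=-(1-\chi_\eta)g_-\le0.$$
The maximum principle gives $0\le\psi_\eta\le\zeta+\eta$. Hence
$$L\psi_\eta=\theta_\eta g_+-\chi_\eta g_-,\qquad\theta_\eta:=\frac{\psi_\eta}{\zeta+\eta}\in[0,1],$$
and in particular $|L\psi_\eta|\le|g|$. Integration by parts gives
$$\iint_Q\partial_t\psi_\eta\,\Delta\psi_\eta=\frac12\int_B|\nabla\psi_\eta(x,t_1)|^2\,dx\ge0.$$
Expanding $(L\psi_\eta)^2/a$, we conclude that
$$\iint_Q\Big(\frac{|\partial_t\psi_\eta|^2}a+a|\Delta\psi_\eta|^2\Big)\le\iint_K\frac{g^2}a.$$

Let $\eta\to0$ along a sequence for which $\psi_\eta$, $\partial_t\psi_\eta$, $\Delta\psi_\eta$ and $\theta_\eta$ converge weakly in $L^2(Q)$. We obtain $\psi$ with $\psi_t,\Delta\psi\in L^2(Q)$, and $\theta$ with $0\le\theta\le1$, such that
$$0\le\psi\le\zeta,\qquad L\psi=\theta g_+-\mathbf 1_{\{W>0\}}g_-,\qquad\iint a|\Delta\psi|^2\le\iint_K\frac{g^2}a.$$
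In particular, $\psi$ is supported in $K$. We have $L\psi\le g$ where $W>0$, and $L\psi\ge0$ where $W\le0$. Thus $W\,L\psi\le W_+g$ a.e. Therefore
$$0\le\iint\psi(\Delta Z-W_t)=\iint\big(W\psi_t+Z\Delta\psi\big)\le\iint W_+g+\iint_K(Z-aW)\Delta\psi.$$
The Cauchy–Schwarz inequality gives (3). ∎

*Proof of Proposition 1.* Fix $0\le\zeta\in C_c^\infty(D)$ with support $K$. Choose a compact neighbourhood $K'\subset D$ of $K$, and $M\ge0$ with $w,z\le M$ a.e. on $K'$. Let $W,Z$ be the standard space-time mollifications of $w\mathbf 1_{K'}$ and $z\mathbf 1_{K'}$ at scale $\varepsilon$. Then $W,Z\le M$, and $W_t\le\Delta Z$ on $K$ for small $\varepsilon$.

We let $\varepsilon\to0$ along a sequence for which $W\to w$ and $Z\to z$ a.e. on $K$, with a common majorant in $L^1(K)$. If $WZ<0$, then one of the two factors lies in $(0,M]$. Hence $(WZ)_-\le M(|W|+|Z|)$. Since $wz\ge0$, dominated convergence gives
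$$\iint_K(WZ)_-\to0. \tag{4}$$
This is the only place where the upper bounds are used.

Fix $\delta\in(0,1)$ and take
$$a=\frac{|Z|+\delta}{|W|+\delta}.$$
Then $|Z|-a|W|=\delta(a-1)$, so
$$\frac{(Z-aW)^2}a=\frac{(|Z|-a|W|)^2}a+4(WZ)_-\le\delta^2(a+a^{-1})+4(WZ)_-.$$
We also have
$$\frac{g^2}a\le C_\zeta^2(a+a^{-1}),\qquad\delta(a+a^{-1})\le|W|+|Z|+2,\qquad aW_+\le|Z|+1.$$
Insert these bounds in (3) and let $\varepsilon\to0$, using (4) and dominated convergence. With $a_\delta=(|z|+\delta)/(|w|+\delta)$, the result is
$$-\iint\big(w_+\zeta_t+a_\delta w_+\Delta\zeta\big)\le C_\zeta\iint_K\delta\,(a_\delta+a_\delta^{-1}). \tag{5}$$

Now let $\delta\to0$. Where $w\ne0$, we have $a_\delta\to z/w\in(0,\infty)$. Where $w=0$, we have $z=0$ and $a_\delta=1$. Thus $a_\delta w_+\to z_+$ and $\delta(a_\delta+a_\delta^{-1})\to0$ a.e. Both expressions are bounded by $|w|+|z|+2$. Hence (5) yields $\iint(w_+\zeta_t+z_+\Delta\zeta)\ge0$. ∎

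## 3. Bounded distributional subsolutions have finite energy

We use the exponential time mollification, as in [KL, AL]. Here the existence of the gradient is part of the conclusion.

**Lemma 3.** *Let $\beta:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, and put $H(s)=\int_0^s\beta$. Suppose that $0\le w\in L^\infty_{\rm loc}(D)$ and $z=\beta(w)$ satisfy $\partial_tw\le\Delta z$ in distributions. Then $\nabla z\in L^2_{\rm loc}(D)$.*

*Moreover, let $Q=B\times(t_1,t_2)\Subset D$ with $B$ a ball, and let $\zeta\ge0$ be smooth and vanish near the parabolic boundary of $Q$. Then, for a.e. $\tau\in(t_1,t_2)$,*
$$\int_B\big(H(w)\zeta^2\big)(x,\tau)\,dx+\int_{t_1}^\tau\!\!\int_B|\nabla(z\zeta)|^2\le\iint_Q\big(z^2|\nabla\zeta|^2+2H(w)\zeta|\zeta_t|\big). \tag{6}$$

*Proof.* Fix $Q$, and choose $M$ with $w\le M$ near $\overline Q$. For $\sigma>0$ define
$$[f](x,t)=\frac1\sigma\int_{t_1}^te^{(s-t)/\sigma}f(x,s)\,ds,\qquad\widehat f=[f]+Me^{(t_1-t)/\sigma}.$$
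Then
$$f=[f]+\sigma\partial_t[f],\qquad\partial_t\widehat f=\frac{f-\widehat f}\sigma,\qquad[f](\cdot,t_1)=0,\qquad\widehat f(\cdot,t_1)=M.$$
If $0\le f\le M$, then $0\le\widehat f\le M$. If $f\in L^2(Q)$, then $[f]\to f$ and $\widehat f\to f$ in $L^2(Q)$ as $\sigma\to0$. Since $\beta$ is nondecreasing,
$$z\,\partial_t\widehat w=\beta(w)\frac{w-\widehat w}\sigma\ge\beta(\widehat w)\frac{w-\widehat w}\sigma=\partial_tH(\widehat w). \tag{7}$$

*Step 1: the gradient exists.* Let $W,Z$ be space-time mollifications of $w,z$ at a small scale $\varepsilon$. On $\overline Q$ we have $W_t\le\Delta Z$, $0\le W\le M$ and $Z\ge0$. Integration by parts in time gives
$$\sigma[W_t]=W-[W]-e^{(t_1-t)/\sigma}W(\cdot,t_1)\ge W-\widehat W.$$
Therefore
$$\partial_t\widehat W\le\Delta[Z]\quad\text{in }Q. \tag{8}$$
Multiply (8) by $Z\xi^2$, where $\xi\in C_c^\infty(B)$, and integrate by parts in space. Since $Z=[Z]+\sigma\partial_t[Z]$,
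$$\iint_Q\xi^2\nabla[Z]\cdot\nabla Z=\iint_Q\xi^2|\nabla[Z]|^2+\frac\sigma2\int_B\xi^2|\nabla[Z](x,t_2)|^2\,dx.$$
Dropping the last term and applying Young's inequality, we get
$$\frac12\iint_Q\xi^2|\nabla[Z]|^2\le2\iint_QZ^2|\nabla\xi|^2-\iint_Q\xi^2Z\,\frac{W-\widehat W}\sigma.$$
Let $\varepsilon\to0$ with $\sigma$ fixed. The right side converges, and by (7) its limit is at most
$$2\iint_Qz^2|\nabla\xi|^2+H(M)\int_B\xi^2.$$
This bound does not depend on $\sigma$. Weak compactness, first as $\varepsilon\to0$ and then as $\sigma\to0$, shows that $\nabla z\in L^2(B'\times(t_1,t_2))$ for every ball $B'\Subset B$. Since $Q$ was arbitrary, $\nabla z\in L^2_{\rm loc}(D)$.

*Step 2: the estimate.* We now know that $\nabla[z]=[\nabla z]\to\nabla z$ in $L^2(Q)$. By (8), $\partial_t\widehat w\le\Delta[z]$ in distributions, and $\partial_t\widehat w$ is bounded for fixed $\sigma$. By approximation we may test this inequality with $z\eta$, where $0\le\eta\in C_c^\infty(Q)$. Using (7) and letting $\sigma\to0$, we obtain
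$$\iint_Q\big(-H(w)\eta_t+\nabla z\cdot\nabla(z\eta)\big)\le0.$$
Take for $\eta$ the product of $\zeta^2$ with smooth nonincreasing approximations of $\mathbf 1_{\{t<\tau\}}$. The identity $\nabla z\cdot\nabla(z\zeta^2)=|\nabla(z\zeta)|^2-z^2|\nabla\zeta|^2$ then gives (6). ∎

## 4. Proofs of Theorem A and Corollary B

Let $u$ be as in Theorem A.

### Part (b)

Proposition 1 applies to the pair $k-u$, $\phi(k)-\phi(u)$. Hence the locally bounded functions
$$w_k=(k-u)_+,\qquad z_k=(\phi(k)-\phi(u))_+$$
satisfy $\partial_tw_k\le\Delta z_k$. Moreover $z_k=\beta_k(w_k)$, where $\beta_k(s)=\phi(k)-\phi(k-s)$. By Lemma 3, $\nabla z_k\in L^2_{\rm loc}(D)$. Since $\min\{u,k\}=k-w_k$ and $\phi(\min\{u,k\})=\phi(k)-z_k$, part (b) follows.

Lemma 3 also gives (6) for $w_k,z_k$, with
$$H_k(w_k)=\mathbf 1_{\{u<k\}}\int_u^k\big(\phi(k)-\phi(s)\big)\,ds.$$

### Part (a)

We follow Liao's principle [Li] that a De Giorgi type lemma implies semicontinuity. We prove the lemma here because $\phi$ need not be a power.

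**Lemma 4.** *Given $M\in\mathbb R$ and $\ell<k$, there is $\nu=\nu(n,\phi,M,\ell,k)>0$ with the following property. If $Q_r^-(X)\Subset D$, $u\ge-M$ a.e. in $Q_r^-(X)$, and*
$$|\{u<k\}\cap Q_r^-(X)|\le\nu|Q_r^-|,$$
*then $u\ge\ell$ a.e. in $Q^-_{r/2}(X)$.*

*Proof.* By translation and parabolic scaling, assume $X=0$ and $r=1$. Since $\phi$ is strictly increasing and locally absolutely continuous, there is $\kappa\in(\ell,k)$ with $0<\phi'(\kappa)<\infty$. Choose $d\in(0,k-\kappa)$ such that
$$|\phi(\kappa+s)-\phi(\kappa)-\phi'(\kappa)s|\le\tfrac14\phi'(\kappa)s\qquad\text{for }0\le s\le d.$$
Put
$$k_j=\kappa+2^{-j}d,\qquad r_j=\tfrac12+2^{-j-1},\qquad Y_j=|\{u<k_j\}\cap Q^-_{r_j}|.$$
Then $\phi(k_j)-\phi(k_{j+1})\ge\frac18\phi'(\kappa)2^{-j}d$. On the set $\{u<k_{j+2}\}$ we therefore have
$$z_{k_j}\ge c2^{-j},\qquad H_{k_j}(w_{k_j})\ge(k_{j+1}-k_{j+2})\big(\phi(k_j)-\phi(k_{j+1})\big)\ge c4^{-j}. \tag{9}$$
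Here and below, $c$ and $C$ depend only on $n,\phi,M,\ell,k$.

Choose a cutoff $0\le\zeta\le1$ that equals $1$ on $Q^-_{r_{j+1}}$, vanishes near the parabolic boundary of $Q^-_{r_j}$, and satisfies $|\nabla\zeta|^2+|\zeta_t|\le C4^j$. The functions $z_{k_j}$ and $H_{k_j}(w_{k_j})$ are bounded by $C$ and vanish on $\{u\ge k_j\}$. So the right side of (6), on $Q^-_{r_j}$, is at most $C4^jY_j$.

For $-r_{j+2}^2<t<0$, let $A(t)=|\{x\in B_{r_{j+2}}:u(x,t)<k_{j+2}\}|$. By (6) and (9),
$$\operatorname*{ess\,sup}_tA(t)\le C16^jY_j.$$
Let $q=2+2/n$. By (9), the Sobolev embedding $H_0^1(B_1)\subset L^q(B_1)$, and (6),
$$\int A(t)^{2/q}\,dt\le C4^j\iint_{Q^-_{r_j}}|\nabla(z_{k_j}\zeta)|^2\le C16^jY_j.$$
Since $1-2/q=1/(n+1)$, it follows that
$$Y_{j+2}=\int A(t)\,dt\le\big(C16^jY_j\big)^{1+\frac1{n+1}}.$$
By the standard lemma on fast geometric convergence, $Y_{2j}\to0$ provided $Y_0$ is small enough. Then $u\ge\kappa>\ell$ a.e. in $Q^-_{1/2}$. ∎

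We now prove (2). The inequality "$\le$" is immediate from the definition of $u_*$.

For the converse, let $k$ belong to the set in (2), let $\ell<k$, and write $X=(x,t)$. Choose $M$ with $u\ge-M$ a.e. in an open neighbourhood of $X$, and take $\nu$ from Lemma 4. There is $r>0$ such that $\overline{Q_r^-(X)}$ lies in this neighbourhood and
$$|\{u<k\}\cap Q_r^-(X)|<\nu|Q_r^-|.$$
Both properties persist for $Q_r^-(x,t+\tau)$ when $\tau\in(0,r^2/4)$ is small enough. Lemma 4 gives $u\ge\ell$ a.e. in $Q^-_{r/2}(x,t+\tau)$, which is a neighbourhood of $X$. Thus $u_*(X)\ge\ell$, and (2) follows.

Suppose that $|Q_r^-|^{-1}\iint_{Q_r^-(X)}|u-u(X)|\to0$. Then the density in (2) tends to $0$ for $k<u(X)$ and to $1$ for $k>u(X)$. Hence $u_*(X)=u(X)$. By the Lebesgue differentiation theorem for parabolic cylinders, this applies to almost every $X$.

### Part (c)

Fix $\tau\in(t_1,t_2)$. On $\overline U\times[t_1,\tau]$ put
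$$v=\min\{u_*,\max h\},\qquad w=(h-v)_+,\qquad z=(\phi(h)-\phi(v))_+.$$
The functions $w,z$ are bounded, nonnegative and upper semicontinuous, and they vanish on the parabolic boundary. By compactness, they tend to zero uniformly as the distance to that boundary tends to zero.

By part (a), $w=(h-u)_+$ and $z=(\phi(h)-\phi(u))_+$ a.e. Proposition 1, applied to $h-u$ and $\phi(h)-\phi(u)$, gives $\partial_tw\le\Delta z$ in $U\times(t_1,\tau)$. Test this inequality with
$$\xi(x)\,(\tau-t)\min\{1,j(t-t_1)\},\qquad0\le\xi\in C_c^\infty(U).$$
This is admissible by approximation, because $w,z$ are bounded and the time factor is Lipschitz and vanishes at both ends. As $j\to\infty$, we have $j\int_{t_1}^{t_1+1/j}\!\int w\xi\to0$. We obtain
$$\int_UG\,\Delta\xi\ge\int_{t_1}^\tau\!\!\int_U w\xi\ge0,\qquad\text{where }G(x)=\int_{t_1}^\tau(\tau-t)z(x,t)\,dt.$$
Thus $G\ge0$ is subharmonic in distributions and tends to zero uniformly at $\partial U$. The maximum principle, applied to mollifications of $G$, gives $G=0$ a.e. Hence $h\le u$ a.e. in $U\times(t_1,\tau)$. Since $h$ is continuous, $h\le u_*$ everywhere in this set. Letting $\tau\to t_2$ completes the proof of Theorem A. ∎

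### Proof of Corollary B

Theorem A shows that condition 1 implies conditions 2 and 3. Letting $k\to\infty$ in the very weak formulation shows that 2 implies 1.

Suppose that 3 holds. Truncations of a supercaloric function are bounded and supercaloric. They are therefore weak supersolutions, by the results of [KL, MS] quoted in Section 1. Thus 2 holds. This is the only step that uses the restrictions on $m$ and $n$.

Finally, a locally bounded function agrees locally with one of its truncations, which gives the last assertion. ∎

## 5. Proof of Theorem C

We use convex integration with staircase laminates. This technique was introduced by Faraco [F] and developed in [CFM, AFS]. Colombo and Tione [CT] used it to construct irregular very weak solutions of the $p$-Laplace equation. The last step is a Baire category argument, as in [Ki].

In this section $\phi(s)=|s|^{m-1}s$, and $m,p,D$ are as in Theorem C. Constants $C$ depend only on $m$ and $p$. Put
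$$\mathcal DP=(\Delta P,\partial_tP),\qquad\Gamma=\{(s,\phi(s)):s\in\mathbb R\}.$$
Every pair $(u,v)=\mathcal DP$ satisfies $u_t=\Delta v$. We seek such a pair with values in $\Gamma$.

For $A=(a,b)\in\mathbb R^2$ and $s=\phi^{-1}(b)$, define
$$N(A)=|a|^p+|b|^{p/m},\qquad E(A)=|a-s|\,(|a|+|s|)^{p-1}.$$
Both functions are continuous, and $E$ vanishes exactly on $\Gamma$. Both are homogeneous of degree $p$ under the dilations $(a,b)\mapsto(\tau a,\tau^mb)$, $\tau>0$.

### 5.1. Laminates

A *splitting* replaces a term $\alpha\delta_A$ of a finite sum of point masses by
$$\alpha\theta\,\delta_{A_1}+\alpha(1-\theta)\,\delta_{A_2},$$
where $0<\theta<1$, $A=\theta A_1+(1-\theta)A_2$, and $A_1-A_2$ is parallel to a coordinate axis. A *laminate from $A$* is a measure obtained from $\delta_A$ by finitely many splittings.

**Lemma 5.** *Let $\mu$ be a laminate from $A$, and let $U\subset\mathbb R^{n+1}$ be bounded and open. There are $P_j\in C_c^\infty(U)$ such that $P_j\to0$ uniformly and*
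$$\iint_U\Phi(A+\mathcal DP_j)\to|U|\int\Phi\,d\mu\qquad\text{for every }\Phi\in C(\mathbb R^2).$$

*Proof.* Write $\mu=\sum_i\alpha_i\delta_{A_i}$. It suffices to prove the following claim. For every $\varepsilon\in(0,1)$ there are $P\in C_c^\infty(U)$ and disjoint open sets $U_i\subset U$ such that
$$|P|\le\varepsilon,\qquad|\mathcal DP|\le C_\mu,\qquad A+\mathcal DP=A_i\ \text{on }U_i,\qquad|U_i|\ge(1-\varepsilon)\alpha_i|U|,$$
where $C_\mu$ is independent of $\varepsilon$ and $U$.

Consider first one splitting. Write $A_1=A+(1-\theta)ce$ and $A_2=A-\theta ce$, with $c\in\mathbb R$ and $e\in\{(1,0),(0,1)\}$. Let $f$ be a mollification of the $1$-periodic function equal to $(1-\theta)c$ on $(0,\theta)$ and to $-\theta c$ on $(\theta,1)$. Since $f$ has mean zero, there are periodic functions $f_1,f_2$ with $f_1'=f$ and $f_2'=f_1$. Choose $\chi\in C_c^\infty(U)$, $0\le\chi\le1$, equal to $1$ on an open set $U'$ of nearly full measure in $U$. Set
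$$P=\begin{cases}j^{-2}\chi\,f_2(jx_1),&e=(1,0),\\ j^{-1}\chi\,f_1(jt),&e=(0,1).\end{cases}$$
Then $\mathcal DP$ equals $\chi f(jx_1)e$ or $\chi f(jt)e$, respectively, up to an error $O(1/j)$ that vanishes on $U'$. The claim follows, with $C_\mu=|c|+1$, by taking the mollification scale and $|U\setminus U'|$ small, and then $j$ large.

For each further splitting of a point $A_i$, apply this construction inside $U_i$ and add the resulting function to $P$. Induction on the number of splittings, with smaller values of $\varepsilon$, proves the claim. ∎

**Lemma 6.** *For every $A\in\mathbb R^2$ and $\varepsilon>0$ there is a laminate $\mu$ from $A$ such that*
$$\int E\,d\mu\le\varepsilon,\qquad\int N(A'-A)\,d\mu(A')\le C\,E(A).$$

*Proof.* Since $p<p_m$, we can fix $\lambda>0$ with
$$p<\frac1{1+\lambda}+\frac{m\lambda^m}{1+\lambda^m}.$$
For $R>0$ let $S_R=(R,-(\lambda R)^m)$.

*One step of the staircase.* Let $\rho>1$. Split $S_R$ horizontally into
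$$(-\lambda R,-(\lambda R)^m)\in\Gamma\qquad\text{and}\qquad(\rho R,-(\lambda R)^m).$$
The second point has weight $(1+\lambda)/(\rho+\lambda)$. Split it vertically into $(\rho R,(\rho R)^m)\in\Gamma$ and $S_{\rho R}$. The resulting laminate has two atoms on $\Gamma$, and an atom at $S_{\rho R}$ of weight
$$\gamma(\rho)=\frac{1+\lambda}{\rho+\lambda}\cdot\frac{\rho^m+\lambda^m}{\rho^m(1+\lambda^m)}.$$
We have $\gamma(1)=1$ and
$$\frac d{d\rho}\Big|_{\rho=1}\log\big(\rho^p\gamma(\rho)\big)=p-\frac1{1+\lambda}-\frac{m\lambda^m}{1+\lambda^m}<0.$$
We may therefore fix $\rho>1$ so that $\gamma=\gamma(\rho)$ satisfies
$$\gamma\rho^p<1. \tag{10}$$

*Entering the staircase.* Let $A=(a,b)$ and $s=\phi^{-1}(b)$. If $a=s$, take $\mu=\delta_A$. Otherwise, by the symmetry $A\mapsto-A$, we may assume $a>s$. Put $R=(2+1/\lambda)(|a|+|s|)$. Then
$$s<a<R,\qquad-\lambda R<s<R,\qquad R-s\ge R/2.$$
Split $A$ horizontally into $(s,b)\in\Gamma$ and $(R,b)$. The weight $\alpha=(a-s)/(R-s)$ of the second point satisfies
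$$\alpha R^p\le2(a-s)R^{p-1}\le C\,E(A).$$
Split $(R,b)$ vertically into $(R,R^m)\in\Gamma$ and $S_R$. Then apply the staircase step successively to $S_R,S_{\rho R},\dots,S_{\rho^{J-1}R}$. Call the result $\mu$.

*Estimates.* The only atom of $\mu$ outside $\Gamma$ is $S_{\rho^JR}$, and its weight is at most $\alpha\gamma^J$. By (10),
$$\int E\,d\mu\le C\alpha R^p(\gamma\rho^p)^J\le\varepsilon$$
for large $J$.

To $\int N(A'-A)\,d\mu(A')$, the atom $(s,b)$ contributes at most $|a-s|^p\le E(A)$, and the atom $(R,R^m)$ contributes at most $C\alpha R^p$. The atoms $A'$ produced by the step applied to $S_{\rho^jR}$ have total weight at most $\alpha\gamma^j$, and they satisfy $N(A'-A)\le C(\rho^jR)^p$. Hence
$$\int N(A'-A)\,d\mu(A')\le E(A)+C\alpha R^p\sum_{j\ge0}(\gamma\rho^p)^j\le C\,E(A).\qquad∎$$

### 5.2. Exact solutions

Let $\mathcal Y=L^p(D)\times L^{p/m}(D)$ with the sum norm. This is a Banach space because $p>\max\{1,m\}$. For $F\in\mathcal Y$ put
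$$\mathcal N(F)=\iint_DN(F),\qquad\mathcal E(F)=\iint_DE(F).$$
Then $\|F\|_{\mathcal Y}\le\omega(\mathcal N(F))$, where $\omega(s)=s^{1/p}+s^{m/p}$.

For every $\eta>0$ there is $C_\eta$ such that
$$|E(A+A')-E(A)|\le\eta N(A)+C_\eta N(A')\qquad\text{for all }A,A'\in\mathbb R^2.$$
Indeed, by homogeneity we may assume $N(A)+N(A')=1$. The inequality then follows from uniform continuity on compact sets when $N(A')$ is small, and from boundedness otherwise. Consequently $\mathcal E$ is uniformly continuous on bounded subsets of $\mathcal Y$.

**Lemma 7.** *For every $P\in C_c^\infty(D)$ and $\varepsilon>0$ there is $P'\in C_c^\infty(D)$ such that*
$$|P'-P|\le\varepsilon,\qquad\mathcal E(\mathcal DP')\le\varepsilon,\qquad\mathcal N(\mathcal DP'-\mathcal DP)\le C\,\mathcal E(\mathcal DP)+\varepsilon.$$

*Proof.* Intersect $D$ with the open cubes of a grid of mesh $d$. Up to a null set, this partitions $D$ into finitely many open sets. Let $G_d$ be constant on each of these sets, equal to one of the values of $\mathcal DP$ there. Then $G_d\to\mathcal DP$ in $\mathcal Y$ as $d\to0$.

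Apply Lemmas 6 and 5 on each set of the partition, and add the resulting functions. This gives $\Pi_d\in C_c^\infty(D)$ with
$$|\Pi_d|\le\varepsilon,\qquad\mathcal E(G_d+\mathcal D\Pi_d)\le\varepsilon/2,\qquad\mathcal N(\mathcal D\Pi_d)\le C\,\mathcal E(G_d)+\varepsilon/2.$$
In particular, $\mathcal D\Pi_d$ stays bounded in $\mathcal Y$ as $d\to0$. By the uniform continuity of $\mathcal E$ on bounded sets, $P'=P+\Pi_d$ has the required properties for small $d$. ∎

Let $\mathcal X$ be the closure of $\{\mathcal DP:P\in C_c^\infty(D)\}$ in $\mathcal Y$, and put
$$\mathcal S=\{F\in\mathcal X:\mathcal E(F)=0\}.$$
This is a complete metric space, and it contains $0$. If $(u,v)\in\mathcal X$ is extended by zero, then $u_t=\Delta v$ in distributions on $\mathbb R^{n+1}$. If $(u,v)\in\mathcal S$, then also $v=\phi(u)$ a.e. In that case $u$ is a very weak solution in $\mathbb R^{n+1}$ that belongs to $L^p$ and vanishes outside $D$.

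**Lemma 8.** *For every $P\in C_c^\infty(D)$ and $\varepsilon>0$ there is a continuous function $\widetilde P$ such that*
$$\mathcal D\widetilde P\in\mathcal S,\qquad|\widetilde P-P|\le\varepsilon,\qquad\|\mathcal D\widetilde P-\mathcal DP\|_{\mathcal Y}\le C\,\omega\big(\mathcal E(\mathcal DP)+\varepsilon\big).$$

*Proof.* Put $P_0=P$. For $j\ge1$, obtain $P_j$ from $P_{j-1}$ by Lemma 7 with tolerance $2^{-j}\varepsilon$. Then $P_j$ converges uniformly to some $\widetilde P$ with $|\widetilde P-P|\le\varepsilon$. Moreover,
$$\mathcal N(\mathcal DP_1-\mathcal DP_0)\le C\,\mathcal E(\mathcal DP)+\varepsilon,\qquad\mathcal N(\mathcal DP_{j+1}-\mathcal DP_j)\le C2^{-j}\varepsilon\quad(j\ge1).$$
Since $\sum_j\omega(C2^{-j}\varepsilon)\le C\omega(\varepsilon)$, the sequence $\mathcal DP_j$ converges in $\mathcal Y$, and the stated bound holds for its limit. This limit equals $\mathcal D\widetilde P$ in distributions. It lies in $\mathcal S$ because $\mathcal E(\mathcal DP_j)\to0$. ∎

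### 5.3. A generic element of $\mathcal S$ is nowhere bounded

Fix a ball $V\subset D$ with centre $(x_0,t_0)$, and $k\in\mathbb N$. The set
$$\mathcal S_{V,k}=\{(u,v)\in\mathcal S:u\ge-k\text{ a.e. in }V\}$$
is closed in $\mathcal S$. We show that it has empty interior.

Let $F\in\mathcal S$, and choose $P_i\in C_c^\infty(D)$ with $\mathcal DP_i\to F$. Fix $\Theta\in C_c^\infty(\mathbb R^{n+1})$ with $\Delta\Theta(0)=-1$. Add to $P_i$ the function
$$M_ir_i^2\,\Theta\Big(\frac{x-x_0}{r_i},\frac{t-t_0}{r_i^2}\Big),\qquad M_i=k+1+|\Delta P_i(x_0,t_0)|.$$
Its image under $\mathcal D$ is bounded independently of $r_i$, and its support shrinks to a point as $r_i\to0$. Taking $r_i$ small enough, we may thus assume that
$$\mathcal DP_i\to F\ \text{ in }\mathcal Y,\qquad\Delta P_i(x_0,t_0)<-k.$$
In particular, $\mathcal E(\mathcal DP_i)\to\mathcal E(F)=0$.

Choose $0\le\eta_i\in C_c^\infty(V)$ with $\iint\eta_i=1$ and
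$$\iint P_i\,\Delta\eta_i=\iint\eta_i\,\Delta P_i<-k.$$
Apply Lemma 8 to $P_i$, with $\varepsilon_i\to0$ so small that also $\iint\widetilde P_i\,\Delta\eta_i<-k$. Then $u_i=\Delta\widetilde P_i$ satisfies $\iint u_i\eta_i<-k$, so $\mathcal D\widetilde P_i\in\mathcal S\setminus\mathcal S_{V,k}$. By Lemma 8, $\mathcal D\widetilde P_i\to F$. Hence $\mathcal S_{V,k}$ is nowhere dense. Since $\mathcal S=-\mathcal S$, the set $-\mathcal S_{V,k}$ is nowhere dense too.

Let $V$ range over the balls in $D$ with rational centre and radius, and let $k$ range over $\mathbb N$. By Baire's theorem, some $(u,v)\in\mathcal S$ lies in none of the sets $\pm\mathcal S_{V,k}$. This $u$ has all the properties stated in Theorem C. ∎

**Remark.** Theorem C cannot hold with $p\ge m+1$. For a solution $u\in L^{m+1}$, apply the proof of Proposition 1 to $(w,z)=\pm(u,\phi(u))$. Hölder's inequality gives $WZ\to wz$ in $L^1$, so (4) holds without any upper bound. Thus $\partial_t|u|\le\Delta|u|^m$. If $u$ has compact support, we test with a nonnegative function equal to $T-t$ near that support, for large $T$, and obtain $u=0$. We do not know whether the exponent $p_m$, which is smaller than $m+1$, is optimal.
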